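\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{change}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sym}{{\rm Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\hspace{0.1em}}{\qed\vspace{2ex}}
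\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}
\newtheorem{remark}[lemma]{Remark.}

\begin{document}

\begin{center}
{\bf\Large A short proof of integrality and cuspidality for pullbacks of Siegel Eisenstein series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Pitale, Saha and Schmidt on nearly holomorphic Siegel
Eisenstein series of degree $2n$ with arbitrary level and character. For $p$-integrality, we compute
only the Fourier coefficients whose index is invertible modulo $p$. The others are then forced to be
integral by a classical property of elliptic modular forms modulo $p$. Cuspidality of the pullback
follows from a termwise limit in the holomorphic series.
\end{abstract}

\tableofcontents

\section{Introduction}
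Write $\HH_n$ for the Siegel upper half space of degree $n$. Garrett's pullback formula \cite{gar84}
produces the standard $L$-function of a Siegel cusp form of degree $n$ by integrating the form
against the restriction to $\HH_n\times\HH_n$ of an Eisenstein series on $\HH_{2n}$. Arithmetic
information about this Eisenstein series therefore yields arithmetic information about $L$-values.
Shimura's books \cite{shibook1,shibook2} develop this method in great generality.

Fix positive integers $n,k,N$ and a finite order character $\chi=\otimes\chi_v$ of
$\Q^\times\bs\A^\times$, of conductor dividing $N$, with $\chi_\infty={\rm sgn}^k$. We also write
$\chi$ for the Dirichlet character modulo $N$ with $\chi(v)=\chi_v(v)$ at primes $v\nmid N$. Let $P$
be the Siegel parabolic of $\Sp_{4n}$. The series in question is the meromorphic continuation in $s$ of
\begin{equation}\label{e:def}
 E_{k,N}^\chi(Z,s;1)=\sum_{\gamma=\mat ABCD\in P(\Z)\bs\Gamma_{0,4n}(N)}
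 \chi^{-1}(\det A)\,\det(\Im\,\gamma Z)^s\,\det(CZ+D)^{-k}.
\end{equation}
For $h\in\Sp_{4n}(\hat\Z)$, put $E_{k,N}^\chi(Z,s;h)=E_{k,N}^\chi(Z,s;1)|_k\gamma$, where
$\gamma\in\Sp_{4n}(\Z)$ is congruent to $h$ modulo $N$. The translates that occur in the pullback
formula are those by
\begin{equation}\label{e:Q}
 Q_\tau=\left[\begin{smallmatrix}I_n&0&0&0\\0&0&0&\tau I_n\\0&0&I_n&I_n\\
 \tau^{-1}I_n&-\tau^{-1}I_n&0&0\end{smallmatrix}\right],\qquad\tau\in\hat\Z^\times.
\end{equation}
At suitable integers $s=-m_0\le0$ the series is a nearly holomorphic modular form. Applications to
congruences then raise two questions.
\begin{enumerate}
\item Does the translate by $Q_\tau$ restrict to a \emph{cusp form} on $\HH_n\times\HH_n$?
\item For which primes $p$ are the normalized Fourier coefficients \emph{$p$-integral}?
\end{enumerate}
Garrett \cite{gar92} settled the first question for $m_0=0$. Pitale, Saha and Schmidt
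\cite[Theorem 1.1]{PSS} answered both in the following form, and their introduction describes the
earlier work on the second. Our aim is to give a simpler proof of their result.

\begin{theorem}\label{t:main}
Let $m_0\ge0$ be an integer. For $h\in\Sp_{4n}(\hat\Z)$ put
$$
 E(Z;h)=\pi^{n+n^2-(2n+1)k+(2n+2)m_0}\,\Lambda^N\Big(\frac{k-2m_0}2\Big)\,E_{k,N}^\chi(Z,-m_0;h),
$$
where $\Lambda^N(s)=L^N(2s,\chi)\prod_{i=1}^nL^N(4s-2i,\chi^2)$, and $L^N$ is the Euler product over
the primes not dividing $N$.
\begin{enumerate}
\item If $N>1$ and $m_0\le\frac{k-2n-2}2$, then $E\big(\mat{Z_1}{}{}{Z_2};Q_\tau\big)$ is a cusp form
in $Z_1$ and in $Z_2$, for every $\tau\in\hat\Z^\times$.
\item Let $m_0\le\frac{k-n-1}2$, with $\chi^2\ne1$ in the case of equality. Let $p\ge2k$ be a prime
not dividing $2N$, and identify $\overline\Q_p$ with $\CC$ by any isomorphism. Then, for every $h$,
$$
 E(Z;h)=\sum_{T\ge0}a_E\big((2\pi Y)^{-1};T;h\big)\,e^{2\pi i\tr(TZ)},\qquad Y=\Im\,Z,
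$$
where $NT$ is half-integral and each $a_E(\,\cdot\,;T;h)$ is a polynomial over the ring of integers
of $\overline\Q_p$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound $p\ge2k$ cannot be replaced by $p\ge2k-1$. For $n=N=1$, $k=4$ and $m_0=0$, the constant
term of $E(Z;1)$ is $\pi^{-10}\zeta(4)\zeta(6)=1/85050$, which is not $7$-integral.
\end{remark}

In \cite{PSS}, most of the work for part 2 concerns the indices $T$ with $p\mid\det T$. There the
Siegel series at $p$ has denominators, which must be compensated by a power of $\det T$. This is
checked by estimating valuations in Kitaoka's explicit formula \cite{kitaoka}. (Katsurada's later
bounds for denominators \cite{katsurada} draw on the same formula.) The conductor of the relevant
Dirichlet character may also be divisible by $p$, which brings in Gauss sums and Leopoldt's results
\cite{leopoldt}. All this is done at a cusp where the singular coefficients vanish. The other cusps,
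and the case $N=1$, are reached through the $q$-expansion principle of Faltings and Chai \cite{FC}.

Our main observation is that \emph{the coefficients with $p\mid\det T$ need not be computed at all}.
In the range of weights at hand, any holomorphic Siegel modular form of level prime to $p$ is
$p$-integral as soon as its coefficients with $p\nmid\det T$ are (Proposition \ref{p:criterion}). For
such $T$, each factor in the Euler product for the Eisenstein coefficient is separately $p$-integral.
This treats all cusps and all levels at once, and none of the tools of the previous paragraph is needed.

The principle behind Proposition \ref{p:criterion} is not ours. For forms on $\Gamma_1(N)$ with
rational coefficients, it is essentially contained in the work of B\"ocherer, Kikuta and Takemori on
the kernel of theta operators modulo $p$ \cite[Section 3]{BKT}; see also \cite{BK}. They use the theta
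decomposition of a Fourier--Jacobi coefficient, then a sieve of B\"ocherer and Nagaoka that extracts
an elliptic modular form, and finally a theorem of Katz \cite{katz77}. We prove the version that we
need in full, merging their first two steps.

The paper is arranged as follows. Section \ref{s:eis} recalls Shimura's standard results on the
holomorphic series, which are also the starting point of \cite{PSS}. In Section \ref{s:cusp} we take
a termwise limit to show that certain Fourier coefficients on $\HH_{2n}$ vanish. This replaces the
double coset unfolding and the archimedean integral of \cite[Section 3]{PSS}. Section \ref{s:int}
proves integrality for $m_0=0$. In Section \ref{s:maass} we pass to general $m_0$ by the Maass
operator, as is done in \cite{PSS} for part 2. The Leibniz rule takes the place of Panchishkin's
explicit formula \cite{pan}. Since the operator creates no new Fourier indices, the same step also
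gives part 1.

\subsection*{Notations}
Throughout, $m=2n$ and $\ell=k-2m_0$. We write $e(x)=e^{2\pi ix}$, $Z=X+iY$ and $T[U]={}^tUTU$, and
$\Sym_m$ denotes the symmetric $m\times m$ matrices. The letter $v$ stands for a prime. We put
$$
 {\bf n}(R)=\mat1R01,\qquad{\bf m}(U)=\mat U00{{}^tU^{-1}},\qquad\iota=\mat0{-1}10,
$$
and $(F|_k\gamma)(Z)=\det(CZ+D)^{-k}F(\gamma Z)$ for $\gamma=\mat ABCD$. Thus ${\bf m}(U)$ moves the
Fourier index $T$ to $T[U]$. The subgroups $\Gamma_{0,2d}(M)$ and $\Gamma_{2d}(M)$ of $\Sp_{2d}(\Z)$
are defined by $C\equiv0$ and by $\gamma\equiv1$ modulo $M$, respectively. The space of holomorphic
modular forms of weight $w$ for $\Gamma$ is $M_w(\Gamma)$. As in \cite{PSS}, a nearly holomorphic
form is cuspidal if only positive definite indices occur in its Fourier expansion at each cusp.

Whenever an odd prime $p$ and an isomorphism $\overline\Q_p\simeq\CC$ have been fixed,
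$\OO\subset\CC$ is the ring of integers of $\overline\Q_p$ and $\pp$ is its maximal ideal. We write
$\Z_{(p)}=\OO\cap\Q$.

\section{Background on the Eisenstein series}\label{s:eis}
\subsection{The holomorphic series}
We may take $h\in\Sp_{2m}(\Z)$, since only its class modulo $N$ matters. The hypotheses of either
part of Theorem \ref{t:main} imply that $\ell\ge n+1$, and that $\chi^2\ne1$ if $\ell=n+1$. We assume
this from now on. By Shimura's theorem (see \cite{shi83} and \cite[Theorem 17.7]{shibook2}),
$E_{\ell,N}^\chi(Z,s;h)$ is then regular at $s=0$, with value in $M_\ell(\Gamma_{2m}(N))$. Put
\begin{equation}\label{e:G}
 G_h(Z)=\pi^{n+n^2-(2n+1)\ell}\,\Lambda^N(\ell/2)\,E_{\ell,N}^\chi(Z,0;h)
 =\sum_{T\ge0}c_h(T)\,e(\tr TZ),
\end{equation}
where $NT$ is half-integral. If $\ell\ge2n+2$, the series \eqref{e:def} of weight $\ell$ converges
absolutely at $s=0$.

\subsection{Fourier coefficients of positive definite index}
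Let $K_v(N)$ be the group of elements of $\Sp_{2m}(\Z_v)$ congruent to $1$ modulo $N\Z_v$. Let
$\phi_v(\,\cdot\,,\sigma)$ be the function on $\Sp_{2m}(\Q_v)$ that is supported on $P(\Q_v)K_v(N)$
and satisfies
$$
 \phi_v\big({\bf n}(R){\bf m}(U)\kappa,\sigma\big)=\chi_v(\det U)\,|\det U|_v^\sigma,
 \qquad\kappa\in K_v(N).
$$
For $\gamma\in\Sp_{2m}(\Z)$, the product $\prod_v\phi_v(\gamma,\sigma)$ is $\chi^{-1}(\det A)$ if
$\gamma\in\Gamma_{0,2m}(N)$, and is zero otherwise. Hence
$$
 E_{\ell,N}^\chi(Z,s;h)=\sum_{\gamma\in P(\Q)\bs\Sp_{2m}(\Q)}
 \Big(\prod_v\phi_v(\gamma h^{-1},\ell+2s)\Big)\,\det(Y)^s\big|_\ell\gamma.
$$
Let $T$ be positive definite, with $NT$ half-integral. Only the big Bruhat cell contributes to the
coefficient of $e(\tr TX)$. For $\Re(s)$ large, the usual unfolding \cite[Section 18]{shibook1} gives
this coefficient as
\begin{equation}\label{e:euler}
 \det(Y)^s\,\xi(Y,T,s)\prod_vW_v(T,\ell+2s),
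\end{equation}
where
\begin{align*}
 \xi(Y,T,s)&=\int_{\Sym_m(\R)}\det(X+iY)^{-\ell}\,|\det(X+iY)|^{-2s}\,e(-\tr TX)\,dX,\\
 W_v(T,\sigma)&=\int_{\Sym_m(\Q_v)}\phi_v\big(\iota\,{\bf n}(R)h^{-1},\sigma\big)\,
 \psi_v(-\tr TR)\,dR.
\end{align*}
Here $\psi$ is the character of $\Q\bs\A$ with $\psi_\infty=e$, the measure $dX$ is
$\prod_{i\le j}dX_{ij}$, and $\Sym_m(\Z_v)$ has volume $1$.

We need two classical facts about these factors. First, $\xi(Y,T,s)$ continues holomorphically to
$s=0$, where its value is given by Siegel's formula \cite[(4.34.K), (4.35.K)]{shi82}:
\begin{equation}\label{e:xi}
 \xi(Y,T,0)=\frac{(-2\pi i)^{m\ell}\,\det(T)^{\ell-n-\frac12}}
 {(4\pi)^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(\ell-\frac j2)}\;e^{-2\pi\tr TY}.
\end{equation}
Second, let $\rho_T$ be the Kronecker character of $\Q(\sqrt{(-1)^n\det T})$. By
\cite[Proposition 16.10]{shibook2},
\begin{equation}\label{e:unram}
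 \prod_{v\nmid N}W_v(T,\sigma)=\frac{L^N(\sigma-n,\chi\rho_T)}{\Lambda^N(\sigma/2)}
 \prod_{v\nmid N}F_{T,v}\big(\chi(v)v^{-\sigma}\big),
\end{equation}
where each $F_{T,v}$ is a polynomial over $\Z$, equal to $1$ if $\det(2T)\in\Z_v^\times$. We will use
nothing else about these polynomials.

\section{A vanishing result for the pullback}\label{s:cusp}
\subsection{Statement of the result}
For $\gamma_i=\mat{A_i}{B_i}{C_i}{D_i}\in\Sp_{2n}(\Z)$, let $\gamma_1\times\gamma_2\in\Sp_{4n}(\Z)$ be
the matrix with blocks $\diag(A_1,A_2),\ldots,\diag(D_1,D_2)$. It acts on $\HH_n\times\HH_n$ factor by
factor.

\begin{proposition}\label{p:vanish}
Let $N>1$ and $\ell\ge2n+2$, and let $h=Q_\tau(\gamma_1\times\gamma_2)$ with
$\gamma_1,\gamma_2\in\Sp_{2n}(\Z)$. Then $c_h(T)=0$ whenever $T$ has a zero on its diagonal.
\end{proposition}

The proof follows the classical termwise evaluation of the Siegel $\Phi$-operator on an Eisenstein
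series; compare \cite[Section 5]{klingen}.

\subsection{Proof of Proposition \ref{p:vanish}}
By \eqref{e:Q}, the lower left block of $h$ is
$$
 C_h=\begin{bmatrix}C_1&C_2\\ \tau^{-1}A_1&-\tau^{-1}A_2\end{bmatrix}.
$$
Up to order and unit factors, the entries of a column of $C_h$ are those of a column of $\gamma_1$ or
$\gamma_2$. Since $N>1$, no column of $C_h$ vanishes modulo $N$.

The function $G_h$ is an absolutely convergent sum of constant multiples of $\det(CZ+D)^{-\ell}$. In
each term, $C\equiv D'C_h\pmod N$, where $D'$ is the lower right block of an element of
$\Gamma_{0,2m}(N)$ and so is invertible modulo $N$. Hence no column of $C$ is zero.

Fix such a term and put $\Omega=(CZ+D)^{-1}C$. No column of $\Omega$ is zero. The relation
$C\,{}^tD=D\,{}^tC$ shows that $\Omega$ is symmetric, and that
$$
 \Omega-\overline\Omega=(CZ+D)^{-1}\,C(\overline Z-Z)\,{}^tC\;{}^t(C\overline Z+D)^{-1}
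 =-2i\,\Omega Y\overline\Omega.
$$
As $Y$ is positive definite, $\Im\,\Omega_{jj}<0$ for every $j$. For $t\ge0$, let $Z_t$ be obtained
from $Z$ by adding $it$ to the $(j,j)$ entry. Then
$$
 \left|\frac{\det(CZ_t+D)}{\det(CZ+D)}\right|=|1+it\,\Omega_{jj}|\ge1+t\,|\Im\,\Omega_{jj}|.
$$
By dominated convergence, $G_h(Z_t)\to0$ as $t\to\infty$. By \eqref{e:G}, the same limit equals
$\sum_{T_{jj}=0}c_h(T)e(\tr TZ)$. Since $Z$ and $j$ were arbitrary, the proposition follows.\qed

\section{Integrality in the holomorphic case}\label{s:int}
In this section we fix a prime $p>2\ell$ not dividing $N$, and an isomorphism
$\overline\Q_p\simeq\CC$. We will prove the following.

\begin{proposition}\label{p:int}
We have $c_h(T)\in\OO$ for all $h$ and all $T$.
\end{proposition}

\subsection{A criterion for integrality}
Let $\MM_w^{(d)}$ be the union of the spaces $M_w(\Gamma_{2d}(M))$ over all $M$ prime to $p$. It is
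stable under $\Sp_{2d}(\Z_{(p)})$. The Fourier indices of its elements have entries in $\Z_{(p)}$, so
they can be reduced modulo $p$.

\begin{proposition}\label{p:criterion}
Suppose that $m\le2\ell<p$, and let $F=\sum_Ta(T)e(\tr TZ)\in\MM_\ell^{(m)}$. If $a(T)\in\OO$ for all
$T$ that are invertible modulo $p$, then $a(T)\in\OO$ for all $T$.
\end{proposition}

We use two facts about an elliptic modular form $g\in\MM_w^{(1)}$ given by a power series in $q=e(z)$.
\begin{itemize}
\item[(a)] If $g\ne0$, then some scalar multiple of $g$ lies in $\OO[[q]]$ and is non-zero modulo
$\pp$. Indeed, if $g$ has level $M$, its coefficients span a finitely generated module over
$\Z[1/M,e(1/M)]\subset\OO$; see \cite[Chapter 1]{katz73}.
\item[(b)] If $1\le w\le p-2$, and $g\in\OO[[q]]$ reduces modulo $\pp$ to a power series in $q^p$, then
this reduction is zero. In other words, $q\frac d{dq}$ is injective on modular forms modulo $p$ of
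these weights. This is due to Serre and Swinnerton-Dyer in level one, and to Katz \cite{katz77} in any
level prime to $p$.
\end{itemize}

\noindent{\it Proof of Proposition \ref{p:criterion}.}
Suppose not. Among the indices with $a(T)\notin\OO$, choose one, $T_0$, whose rank $r$ modulo $p$ is
maximal. By hypothesis, $r<m$. As $p$ is odd, $T_0$ can be diagonalized over $\Z_{(p)}$. Replacing
$F(Z)$ by $F(UZ\,{}^tU)$ for a suitable $U\in\GL_m(\Z_{(p)})$, we may assume that
$$
 T_0=\diag(t_1,\ldots,t_m),\qquad p\nmid t_1\cdots t_r.
$$
After multiplying $U$ by an integer prime to $p$, we may also assume that all indices of $F$ are
integral matrices. Choose $M$ prime to $p$ and larger than every $t_i$, such that $F$ has level $M$.
Put $S_1=\diag(t_1,\ldots,t_r)$ and $S_2=\diag(t_{r+1},\ldots,t_{m-1})$, either of which may be empty,
and put
$$
 T(x,y,t)=\begin{bmatrix}S_1&0&MS_1x\\0&S_2&My\\M\,{}^txS_1&M\,{}^ty&t\end{bmatrix},
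 \qquad x\in\Z^r,\quad y\in\Z^{m-1-r},\quad t\in\Z.
$$
This matrix can be positive semidefinite only if $t\ge0$ and $M^2y_i^2\le t_{r+i}\,t$ for all $i$. So
the inner sums in
$$
 f(z)=\sum_{t\ge0}\Big(\sum_ya\big(T(0,y,t)\big)\Big)q^t
$$
are finite. The series $f$ has the following properties.
\begin{itemize}
\item[(i)] The coefficient of $q^{t_m}$ is $a(T_0)\notin\OO$. Indeed, by the choice of $M$, only $y=0$
contributes to it.
\item[(ii)] If $p\nmid t$, the coefficient of $q^t$ lies in $\OO$. Indeed, $T(0,y,t)$ has the principal
minor $t_1\cdots t_r\,t$, so its rank modulo $p$ exceeds $r$.
\item[(iii)] The coefficients grow at most polynomially in $t$. Indeed, $F$ has moderate growth, so
$a(T)$ is bounded by a polynomial in $\tr T$.
\end{itemize}

Next we relate $f$ to a modular form. Keep only those terms of $F$ for which $Mt_i\mid T_{im}$ for
$i\le r$, and $M\mid T_{im}$ for $r<i<m$. The resulting series is an average of finitely many
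translates $F(Z+B)$ with $B\in\Sym_m(\Z_{(p)})$, so it lies in $\MM_\ell^{(m)}$. Restrict it to
$\HH_{m-1}\times\HH_1$, and take the Fourier coefficient of index $\diag(S_1,S_2)$ in the first
variable. We obtain
$$
 g(z)=\sum_{x,y,t}a\big(T(x,y,t)\big)\,q^t\in\MM_\ell^{(1)}.
$$
Now
$$
 T(0,y,t)[U_x]=T\big(x,y,t+M^2S_1[x]\big),\qquad\text{where }\;
 U_x=\left[\begin{smallmatrix}1&0&Mx\\0&1&0\\0&0&1\end{smallmatrix}\right].
$$
Since ${\bf m}(U_x)\in\Gamma_{2m}(M)$ and $\det U_x=1$, we have $a(T[U_x])=a(T)$. It follows that
\begin{equation}\label{e:factor}
 g=\vartheta f,\qquad\text{where }\;\vartheta(z)=\prod_{i=1}^r\theta(M^2t_iz),\quad
 \theta(z)=\sum_{b\in\Z}q^{b^2}.
\end{equation}

The series $\vartheta$ is a unit of $\Z[[q]]$. So by (a), applied to $g$, there is a scalar $c$ such
that $cf$ lies in $\OO[[q]]$ and is non-zero modulo $\pp$. By (i), $c\in\pp$. By (ii), the reduction of
$cf$ is then a non-zero power series in $q^p$, and hence so is that of $(cf)^2$.

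If $r=0$, then $cf=cg$ has weight $\ell\le p-2$, contradicting (b). Suppose that $r\ge1$. Recall that
$\theta$ has no zeros on $\HH_1$, and that $\theta^2$ has weight $1$ and level $4$. Hence
$f^2=g^2/\vartheta^2$ is holomorphic on $\HH_1$, and transforms with weight $2\ell-r$ under a
congruence subgroup of level prime to $p$. By (iii) it is holomorphic at all cusps
\cite[Proposition 1.2.4]{DS}. Thus $(cf)^2\in\MM_{2\ell-r}^{(1)}$. As $1\le2\ell-r\le p-2$, this again
contradicts (b).\qed

\subsection{The ramified factors and the \texorpdfstring{$L$}{L}-value}
The integrals at the primes dividing $N$ do not have to be evaluated. It is enough that they reduce to
finite sums, a fact that goes back to Karel \cite{karel}.

\begin{lemma}\label{l:ram}
Let $v\mid N$ and $\det T\ne0$. Then $W_v(T,\sigma)$ is a Laurent polynomial in $v^{-\sigma}$ with
coefficients in $\OO$. In particular, $W_v(T,\ell)\in\OO$.
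\end{lemma}
\begin{proof}
Let $\Re(\sigma)$ be large, and put $\Phi(R)=\phi_v(\iota\,{\bf n}(R)h^{-1},\sigma)$. Since $h$
normalizes $K_v(N)$, the function $\Phi$ is periodic modulo $N\,\Sym_m(\Z_v)$. For $U\in\GL_m(\Z_v)$
congruent to $1$ modulo $N$, the identity
$$
 \iota\,{\bf n}(UR\,{}^tU)={\bf m}({}^tU^{-1})\,\iota\,{\bf n}(R)\,{\bf m}(U)^{-1}
$$
gives $\Phi(UR\,{}^tU)=\Phi(R)$, and so $W_v(T[U],\sigma)=W_v(T,\sigma)$. As $T$ is invertible, the map
$U\mapsto T[U]$ is a submersion. The matrices $T[U]$ therefore cover $T+\mathcal L$ for some lattice
$\mathcal L\subset\Sym_m(\Q_v)$ independent of $\sigma$. Averaging $W_v(\,\cdot\,,\sigma)$ over
$T+\mathcal L$ shows that the integral defining $W_v(T,\sigma)$ may be restricted to the lattice dual to
$\mathcal L$. It then becomes a fixed finite sum of terms $\zeta v^{a-b\sigma}$, with $\zeta$ a root of
unity and $a,b\in\Z$. Since $v\ne p$, the lemma follows.
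\end{proof}

\begin{lemma}\label{l:L}
Let $\eta$ be a Dirichlet character, not necessarily primitive, modulo an integer $M$ prime to $p$. If
$1\le j\le p-2$ and $\eta(-1)=(-1)^j$, then $\pi^{-j}L(j,\eta)\in\OO$.
\end{lemma}
\begin{proof}
Write $\eta(b)=\sum_{a=0}^{M-1}\hat\eta(a)e(ab/M)$. Since $p\nmid M$, each $\hat\eta(a)$ lies in $\OO$.
The Fourier series of the Bernoulli polynomial $B_j$ gives
$$
 2L(j,\eta)=\sum_{b\ne0}\frac{\eta(b)}{b^j}=-(2\pi i)^j\sum_{a=0}^{M-1}\hat\eta(a)\,\frac{B_j(a/M)}{j!}.
$$
(If $j=1$, sum symmetrically and note that $\hat\eta(0)=0$.) Finally, $B_j(x)/j!$ is the coefficient of
$t^j$ in $e^{xt}\big(\sum_{i\ge0}t^i/(i+1)!\big)^{-1}$. It is therefore a polynomial over
$\Z[1/(j+1)!]\subset\OO$.
\end{proof}

\subsection{Proof of Proposition \ref{p:int}}
By Proposition \ref{p:criterion}, applied to $G_h$, we may assume that $T$ is invertible modulo $p$. In
particular, $T$ is positive definite. Since $p>2\ell$, each factor $\Gamma(\ell-\frac j2)$ in
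\eqref{e:xi} lies in $\OO^\times$ if $j$ is even, and in $\sqrt\pi\,\OO^\times$ if $j$ is odd. Also
$\det(T)^{1/2}\in\OO^\times$. Hence
$$
 \xi(Y,T,0)\,e^{2\pi\tr TY}\in\pi^{2n\ell-n^2}\,\OO^\times.
$$
Substituting \eqref{e:unram} into \eqref{e:euler} and continuing to $s=0$, we see that $c_h(T)$ is a
unit of $\OO$ times
$$
 \pi^{n-\ell}L^N(\ell-n,\chi\rho_T)\cdot\prod_{v\mid N}W_v(T,\ell)\cdot
 \prod_{v\nmid N}F_{T,v}\big(\chi(v)v^{-\ell}\big).
$$
The Dirichlet character $\chi\rho_T$ has modulus prime to $p$, and its value at $-1$ is $(-1)^{\ell-n}$.
So the first factor lies in $\OO$ by Lemma \ref{l:L}. The second lies in $\OO$ by Lemma \ref{l:ram}.
So does the third, because $F_{T,p}=1$ and every other prime $v$ is a unit of $\OO$.\qed

\section{Passage to the nearly holomorphic case}\label{s:maass}
\subsection{The Maass operator and Fourier expansions}
Put $\partial_{ij}=\frac1{2\pi i}\frac\partial{\partial Z_{ij}}$ on the diagonal, and
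$\partial_{ij}=\frac1{4\pi i}\frac\partial{\partial Z_{ij}}$ off the diagonal. The Maass operator of
weight $w$ on $\HH_m$ is
$$
 \delta_wF=\det(Y)^{-\alpha}\det(\partial_{ij})\big(\det(Y)^\alpha F\big),\qquad\alpha=w-\tfrac{m-1}2.
$$
It satisfies (see \cite[\S19]{maass})
$$
 \delta_w(F|_w\gamma)=(\delta_wF)|_{w+2}\gamma,\qquad
 \delta_w\det(Y)^s=(-4\pi)^{-m}\prod_{j=0}^{m-1}\big(w+s-\tfrac j2\big)\,\det(Y)^{s-1}.
$$
Let $\delta=\delta_{k-2}\circ\cdots\circ\delta_{\ell+2}\circ\delta_\ell$, which is the identity if
$m_0=0$. Applying $\delta$ termwise to the Eisenstein series and continuing analytically gives Shimura's
relation \cite[(17.20)]{shibook2}:
\begin{equation}\label{e:raise}
 \delta E_{\ell,N}^\chi(Z,0;h)=(4\pi)^{-mm_0}\,\beta\,E_{k,N}^\chi(Z,-m_0;h),\qquad
 \beta=\prod_{b=0}^{m_0-1}\prod_{j=0}^{m-1}\frac{2\ell+2b-j}2.
\end{equation}
Each numerator $2\ell+2b-j$ lies strictly between $0$ and $2k$. Hence $\beta\ne0$, and $\beta$ is a
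$p$-adic unit for every prime $p\ge2k$.

\begin{proposition}\label{p:maass}
There is a polynomial $\mathcal P$ over $\Z[1/2]$, in the entries of two symmetric matrices, such that
for all $h$
\begin{equation}\label{e:final}
 E(Z;h)=4^{mm_0}\beta^{-1}\sum_{T\ge0}c_h(T)\,\mathcal P\big(T,(2\pi Y)^{-1}\big)\,e(\tr TZ).
\end{equation}
\end{proposition}
\begin{proof}
Comparing the powers of $\pi$ in \eqref{e:G}, \eqref{e:raise} and Theorem \ref{t:main}, we get
$E(Z;h)=4^{mm_0}\beta^{-1}\,\delta G_h$. With $V=(2\pi Y)^{-1}$, we have
\begin{gather*}
 \partial_{ij}\,e(\tr TZ)=T_{ij}\,e(\tr TZ),\qquad
 \partial_{ij}\det(Y)^\alpha=-\tfrac\alpha2V_{ij}\det(Y)^\alpha,\\
 \partial_{ij}V_{ab}=\tfrac14(V_{ai}V_{jb}+V_{aj}V_{ib}).
\end{gather*}
By the Leibniz rule, each $\delta_w$ with $w\in\Z$ maps $\Z[1/2][T,V]\,e(\tr TZ)$ into itself. Now apply
$\delta$ to \eqref{e:G} term by term.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}
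In part 2 we have $p>2k\ge2\ell$, since $p$ is odd. The assertion follows from \eqref{e:final} and
Proposition \ref{p:int}, as $\beta\in\OO^\times$.

For part 1, let $\gamma_1,\gamma_2\in\Sp_{2n}(\Z)$ act in weight $k$ on the two variables of the
pullback. The result is the restriction to $\HH_n\times\HH_n$ of
$E(Z;Q_\tau(\gamma_1\times\gamma_2))$. Its Fourier indices $(T_1,T_2)$ are pairs of diagonal blocks of
indices $T$ occurring in \eqref{e:final}. By Proposition \ref{p:vanish}, neither $T_1$ nor $T_2$ has a
zero on its diagonal, whatever $\gamma_1$ and $\gamma_2$ are.

Suppose that a singular $T_i$ occurs. Choose $U\in\GL_n(\Z)$ whose first column lies in the kernel of
$T_i$. After replacing $\gamma_i$ by $\gamma_i\,{\bf m}(U)$, the index $T_i[U]$ occurs. Its first
diagonal entry is zero, which is a contradiction. So only positive definite $T_1$ and $T_2$ occur, at
every pair of cusps, and the pullback is cuspidal in both variables.\qed

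\end{document}
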